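\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inner}{Inner}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ABG}{\mathsf{ABG}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[On the extent of the failure of the conjecture of Shang]{On the extent of the failure\\ of the conjecture of Shang}
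\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shang conjectured that the homology $H_k$ of the Allison--Benkart--Gao Lie algebra of a free alternative algebra contains neither the trivial nor the adjoint $\fsl_3$-module when $k>1$. Dotsenko showed that this fails for some $k$ as soon as there are two even generators or an odd one. We prove that in all these cases each of the two modules occurs for infinitely many $k$. Moreover, the conjecture fails precisely for $k\ge 8$ in the case of two generators, and precisely for $k\ge3$ in the case of three or more generators. For two generators, we compute the whole homology. We also answer in the negative a question of Dotsenko on inner derivations.
\end{abstract}

\maketitle

\section*{Introduction}

An algebra is called alternative if its associator
\[
(a,b,c)=(ab)c-a(bc)
\]
vanishes whenever two of the arguments coincide. Associative algebras and the octonions are the basic examples. Explicit descriptions of free alternative algebras are scarce: on two generators one gets the free associative algebra by a theorem of Artin, the case of three generators was treated by Iltyakov \cite{Il}, and the superalgebra on one odd generator by Shestakov and Zhukavets \cite{SZ}.

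Following the approach of Kashuba and Mathieu \cite{KM} to Jordan algebras, Shang \cite{Sh} suggested studying a free alternative algebra through the Lie algebra with an $\fsl_3$-action attached to it by Allison, Benkart and Gao \cite{ABG}. He conjectured that the homology $H_k$ of that Lie algebra has no trivial or adjoint components for $k>1$, and proved this for $k=2$. Dotsenko \cite[Th.~3.1]{Do} disproved the conjecture for $m$ even and $n$ odd generators whenever $m>1$ or $n>0$; see \cite{DH} for the Jordan case. He found by computer a wrong coefficient in an Euler characteristic, for instance in degree $17$ for two generators. This appears to be the strongest result available. It does not say which groups $H_k$ are affected, and it leaves room for the conjecture to hold up to finitely many classes, or for all large $k$.

In this note we rule out both possibilities, and determine for every finitely generated free alternative algebra the exact set of $k$ for which the conjecture is false (Theorem \ref{th:main}). For two generators this set is $\{k\ge8\}$, and for three or more generators it is $\{k\ge 3\}$, so that the result of Shang on $H_2$ cannot be extended to any other $k>1$. For all superalgebras covered by the theorem of Dotsenko, each of the two forbidden modules occurs in infinitely many homological degrees.

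Our principal tool is a formula for the entire homology of $\fsl_r$ over a free associative algebra without unit, in terms of Kronecker products of representations of symmetric groups (Theorem \ref{th:homology}). For one generator this homology is given by the theorem of Garland and Lepowsky \cite{GL}. We obtain the formula by identifying a complex that computes this homology with a piece of a Koszul complex whose homology was found by Sam, Snowden and Weyman \cite{SSW}; their result extends the Lascoux resolution \cite{La} and is closely related to the work of Enright \cite{En}. Our identification has a precursor in the relationship between symmetric homology of algebras and cycle-free chessboard complexes \cite{VZ}. Passing from $\fgl_r$ to $\fsl_r$ puts the cycles back, which leads to analogues of the full chessboard complexes of \cite{FH}.

Section \ref{sec:conjecture} fixes the notation, and Section \ref{sec:matrices} treats matrices over free associative algebras. The main theorem is stated and proved in Section \ref{sec:failure}. In Section \ref{sec:inner}, we settle the question on inner derivations raised in \cite[Sec.~4]{Do}.

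\section{The conjecture of Shang and the functor $\calB$}\label{sec:conjecture}

The multiplicities that we study are the same over all fields of characteristic zero, so we work over $\C$. Homology is taken with trivial coefficients. For a finite-dimensional (super)space $V$, we denote by $\Alt(V)$ and $T(V)$ the free alternative and the free associative algebra, both \emph{without} unit, and we write $\hat A=\C1\oplus A$. The word ``degree'' on its own, and the subscript $N$, refer to the degree in the generators.

For an alternative algebra $A$, let $\Inner(A)$ be the span of the derivations $D_{a,b}\colon c\mapsto[[a,b],c]-3(a,b,c)$, and let
\[
\calB(A)=\Lambda^2(A)/(ab\wedge c+bc\wedge a+ca\wedge b),\qquad \calC(A)=A/([A,A]+(A,A,A)),
\]
the quotients being taken by linear spans. The Lie algebra $\ABG(A)$ of \cite{ABG,Sh} is the space $\fsl_3\otimes A\oplus\calB(A)$, in which $a\wedge b$ acts through the derivation $D_{a,b}$, and
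\begin{equation}\label{eq:bracket}
[\xi\otimes a,\eta\otimes b]=[\xi,\eta]\otimes\frac{ab+ba}2+\Bigl(\frac{\xi\eta+\eta\xi}2-\frac{\tr(\xi\eta)}3\Bigr)\otimes[a,b]+\frac{\tr(\xi\eta)}3\,a\wedge b.
\end{equation}
We put $\g(V)=\ABG(\Alt(V))$.

\begin{conjecture}[{\cite[Conjecture 1]{Sh}}]\label{conj}
For $k>1$, neither the trivial nor the adjoint $\fsl_3$-module occurs in $H_k(\g(V))$.
\end{conjecture}

It is proved in \cite[Sec.~3.2]{Sh} that $H_1(\g(V))=\fsl_3\otimes V$ and that the conjecture holds for $k=2$. Since $H_k(\g(V))$ is an analytic functor of $V$, both facts extend to superspaces \cite[Sec.~2]{Do}. Furthermore, the commutator identifies $\calB(T(V))$ with $[T(V),T(V)]$ \cite[Sec.~4]{Do}. Hence $\ABG(T(V))=\fsl_3(T(V))$, where
\[
\fsl_r(T(V))=\ker\bigl(\tr\colon\fgl_r(T(V))\to\calC(T(V))\bigr).
\]

We shall need the size of $\calB$. The following lemma is a form of the cyclicity of the alternative operad established in \cite{Sh}; we give a direct argument.

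\begin{lemma}\label{lm:B}
Let $V$ be a superspace, and let $A$ be $\Alt(V)$ or $T(V)$. There is an exact sequence of graded spaces
\[
0\to\calC(A)\to\hat A\otimes V\to\calB(A)\to0.
\]
\end{lemma}

\begin{proof}
The terms are analytic functors and our maps will be natural, so we may assume that $V$ is even. Let $\Omega=\hat A\otimes\hat A/(a\otimes bc-ab\otimes c-ca\otimes b)$. Make $\hat A^*$ a bimodule by $(af)(b)=f(ba)$ and $(fa)(b)=f(ab)$. Then
\[
(a,b,f)(c)=-(a,f,b)(c)=(f,a,b)(c)=-f((a,b,c)),
\]
so this bimodule is alternative, and it is associative if $A$ is. Linear forms on $\Omega$ are exactly the forms $a\otimes b\mapsto D(b)(a)$ with $D\colon\hat A\to\hat A^*$ a derivation. As $A$ is free, it follows that $\hat A\otimes V\to\Omega$ is an isomorphism.

Define $\partial\colon A\to\Omega$ by $\partial c=1\otimes c$. In $\Omega$ we have $a\otimes1=0$ and $\partial(ab)=a\otimes b+b\otimes a$, so the cokernel of $\partial$ is $\calB(A)$. Both $\partial((ab)c)$ and $\partial(a(bc))$ are equal to $ab\otimes c+bc\otimes a+ca\otimes b$, so $\partial$ factors through $\calC(A)$. Finally, $a\otimes b\mapsto\deg(b)\,ab$ is a well defined map $\Omega\to\calC(A)$, and its composite with $\partial$ multiplies $\calC(A)_N$ by $N$. This gives injectivity.
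\end{proof}

\section{Matrices over free associative algebras}\label{sec:matrices}

For a partition $\lambda$ of $N$, we denote by $\lambda^\dagger$ its transpose, by $\ell(\lambda)$ its length, and by $M_\lambda$ the corresponding irreducible $S_N$-module. For integers $\gamma_1\ge\dots\ge\gamma_r$, let $L(\gamma)$ be the irreducible $GL_r$-module of highest weight $\gamma$. To such a $\gamma$ and a partition $\nu$ we attach the partitions $\alpha$ and $\beta$ with the parts
\begin{equation}\label{eq:alphabeta}
\alpha_i=\nu_i+\#\{p\colon\gamma_p\ge i-\nu_i\},\qquad
\beta_j=\nu^\dagger_j+\#\{p\colon-\gamma_p\ge j-\nu^\dagger_j\}.
\end{equation}
We shall see that $|\alpha|-|\beta|=\sum\gamma_p$.

\begin{theorem}\label{th:homology}
For every vector space $V$ and all $r\ge1$, $k\ge0$, there is an isomorphism of $GL_r\times GL(V)$-modules
\[
H_k(\fsl_r(T(V)))\cong\bigoplus_{\gamma,\nu}L(\gamma)\otimes\Bigl((M_\alpha\otimes M_{\beta^\dagger})\otimes_{\C S_N}V^{\otimes N}\Bigr),\qquad N=|\alpha|,
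\]
where the sum is over the pairs $(\gamma,\nu)$ with $\sum\gamma_p=0$ and $N-|\nu|=k$.
\end{theorem}

Let us state the result of \cite[Sec.~5]{SSW} that we use. Let $E=\C^r$, let $P,Q$ be vector spaces, and let
\[
K_\bullet=\Lambda^\bullet(P\otimes Q)\otimes S(P\otimes E)\otimes S(Q\otimes E^*)
\]
be the Koszul complex of the space $P\otimes Q$ of quadratic $GL(E)$-invariants. Then
\begin{equation}\label{eq:SSW}
H_i(K_\bullet)\cong\bigoplus_{i(\lambda,\mu)=i}S_\lambda(P)\otimes S_\mu(Q)\otimes L(\gamma(\lambda,\mu)),
\end{equation}
where $S_\lambda$ is the Schur functor, and $i(\lambda,\mu)$, $\gamma(\lambda,\mu)$ are given by the following rule. If $\ell(\lambda)+\ell(\mu)\le r$, then $i=0$ and $\gamma=(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$. Otherwise, consider in $\lambda$ and in $\mu$ the border strips of length $\ell(\lambda)+\ell(\mu)-r-1$ that start at the first box of the last row. Suppose that both exist, are nonempty, and leave partitions $\bar\lambda,\bar\mu$ when removed. Then $\gamma(\lambda,\mu)=\gamma(\bar\lambda,\bar\mu)$ and $i(\lambda,\mu)=i(\bar\lambda,\bar\mu)+c+c'-1$, where $c,c'$ are the numbers of columns of the strips. In all other cases $i(\lambda,\mu)=\infty$.

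\begin{proof}[Proof of Theorem \ref{th:homology}]
Write $T=T(V)$. The quotient of $\fgl_r(T)$ by $\fsl_r(T)$ is the abelian Lie algebra $\calC(T)$. By the Shapiro lemma, $H_\bullet(\fsl_r(T))$ is computed by the complex $\Lambda^\bullet(\fgl_r(T))\otimes S(\calC(T))$, whose differential sends $X_1\wedge\dots\wedge X_k\otimes f$ to
\begin{multline}\label{eq:diff}
\sum_p(-1)^{p-1}\Bigl(\sum_{q\ne p}X_1\wedge\cdots\widehat{X_p}\cdots\wedge X_pX_q\wedge\dots\wedge X_k\otimes f\\
+X_1\wedge\cdots\widehat{X_p}\cdots\wedge X_k\otimes\tr(X_p)f\Bigr).
\end{multline}
Here $X_pX_q$ stands in the place of $X_q$. (The sign of the trace term is immaterial, since it is changed by the automorphism $-1$ of $\calC(T)$.) This is a complex of analytic functors, so it suffices to compute the homology of its part that is multilinear in the letters $1,\dots,N$.

That part is spanned by collections of $k$ words and some cyclic words which together use each letter once, every word being labelled by an element of $\fgl_r=E\otimes E^*$. Draw an arrow $a\to b$ whenever the letter $b$ immediately follows $a$ in a word or a cyclic word. In this way the collections correspond bijectively to the sets of $i=N-k$ arrows $a_1\to b_1,\dots,a_i\to b_i$ with distinct sources and distinct targets, loops being allowed. We attach the factor $E$ of each label to the first letter of its word, and the factor $E^*$ to the last letter. Thus the letters that are not targets carry $E$, and the letters that are not sources carry $E^*$. If $l_p$ is the last letter of $X_p$, we send our element to
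\[
\mathrm{sgn}(a_1,\dots,a_i,l_1,\dots,l_k)\;(a_1\to b_1)\wedge\dots\wedge(a_i\to b_i)\otimes(\text{labels}).
\]
The $p$-th term of \eqref{eq:diff} adds an arrow with the source $l_p$ in all possible ways, and contracts the labels at its ends. Its sign $(-1)^{p-1}$ is that of moving $l_p$ to the position right after $a_i$. Hence the differential becomes the sum, over all possible new arrows, of right exterior multiplication by that arrow combined with contraction. This is the dual of the weight $(1^N;1^N)$ part of $K_\bullet$ for $P=Q=\C^N$. Our identification is equivariant for the diagonal action of $S_N$, up to the sign character. The weight $(1^N)$ part of $S_\lambda(\C^N)$ is $M_\lambda$, so \eqref{eq:SSW} shows that the multilinear part of $H_k$ is
\begin{equation}\label{eq:multilinear}
\bigoplus_{\substack{|\lambda|=|\mu|=N\\ i(\lambda,\mu)=N-k}}L(\gamma(\lambda,\mu))\otimes M_\lambda\otimes M_\mu\otimes\mathrm{sgn}.
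\end{equation}
We may ignore the dualization, since it only exchanges $\lambda$ and $\mu$.

It remains to solve the recursion. Put $\alpha=\lambda^\dagger$, $\beta=\mu^\dagger$, and
\[
\mathsf X=\{\alpha_i-i+1\}_{i\ge1},\quad\mathsf Y=\{r+j-\beta_j\}_{j\ge1},\quad x=\max\mathsf X,\quad y=\min\mathsf Y.
\]
Then $x-y=\ell(\lambda)+\ell(\mu)-r-1$. If $x<y$, the two sets are disjoint, and the complement of their union in $\Z$ is $\{p-\gamma_p\}_{1\le p\le r}$; this follows from \cite[I.(1.7)]{Ma}. If $x\ge y$, the strips can be removed exactly when $y\notin\mathsf X$ and $x\notin\mathsf Y$, and removing them exchanges $x$ and $y$ between the two sets. The exchange preserves $\mathsf X\cup\mathsf Y$ and $\mathsf X\cap\mathsf Y$. Strictly between $y$ and $x$ there are $c-1$ elements of $\mathsf X$ and $c'-1$ elements of $\mathsf Y$. So for disjoint sets the exchange lowers by $c+c'-1$ the number of inversions, that is, of pairs $(x',y')\in\mathsf X\times\mathsf Y$ with $x'>y'$. We conclude that $i(\lambda,\mu)$ is finite if and only if $\mathsf X\cap\mathsf Y=\varnothing$, that it then equals the number of inversions, and that $\gamma=\gamma(\lambda,\mu)$ is determined by
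\[
\mathsf X\sqcup\mathsf Y=\Z\setminus\{p-\gamma_p\}_{1\le p\le r}.
\]

The map $\iota(t)=t+\#\{p\colon\gamma_p\ge1-t\}$ is an increasing bijection from $\Z$ onto this set, and $\iota(t)=t$ for $t\ll0$. Therefore the pairs $(\mathsf X,\mathsf Y)$ with a given $\gamma$ are indexed by all partitions $\nu$ via
\[
\mathsf X=\{\iota(\nu_i-i+1)\}_{i\ge1},\qquad\mathsf Y=\{\iota(j-\nu_j^\dagger)\}_{j\ge1}.
\]
These equalities are equivalent to \eqref{eq:alphabeta}, and the number of inversions is $|\nu|$. The strips removed from $\lambda$ and $\mu$ have equal lengths, so $|\alpha|-|\beta|=\sum\gamma_p$. Since $M_\lambda\otimes M_\mu\otimes\mathrm{sgn}\cong M_\alpha\otimes M_{\beta^\dagger}$, the theorem follows from \eqref{eq:multilinear}.
\end{proof}

Let us spell out \eqref{eq:alphabeta} for $r=3$ and the two modules of Conjecture \ref{conj}. Let $s$ be the number of diagonal boxes of $\nu$. The case $s=0$ gives $H_0=\C$ and $H_1=\fsl_3\otimes V$, so let $s\ge1$. For the trivial module, $\gamma=(0,0,0)$, we get
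\begin{equation}\label{eq:triv}
\alpha-\nu=\beta-\nu^\dagger=(3^s),\qquad k=3s.
\end{equation}
For the adjoint module, $\gamma=(1,0,-1)$, we get
\begin{equation}\label{eq:ad}
\alpha-\nu=(3^{s-1},2+\delta,\delta'),\quad\beta-\nu^\dagger=(3^{s-1},2+\delta',\delta),\quad k=3s-1+\delta+\delta',
\end{equation}
where $\delta=\min(1,\nu_s-s)$ and $\delta'=\min(1,\nu_s^\dagger-s)$.

\section{Homological degrees in which the conjecture fails}\label{sec:failure}

\subsection{The conjecture fails infinitely often}

For $V$ of dimension $(m\mid n)$, let $F_\triv(m\mid n)$, respectively $F_\ad(m\mid n)$, be the set of all $k>1$ for which $H_k(\g(V))$ contains the trivial, respectively the adjoint, module. Let $F(m\mid n)$ be their union. In this notation, \cite[Th.~3.1]{Do} says that $F(m\mid n)\ne\varnothing$ if $m>1$ or $n>0$, while $F(1\mid0)=\varnothing$ by \cite{GL}.

\begin{theorem}\label{th:main}\leavevmode
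\begin{enumerate}
\item If $m>1$ or $n>0$, then both $F_\triv(m\mid n)$ and $F_\ad(m\mid n)$ are infinite.
\item We have $F_\ad(2\mid0)=\{8,9,10,\dots\}$ and $F_\triv(2\mid0)=\{9,12,15,\dots\}$. In each of these homological degrees, the respective module has infinite multiplicity.
\item If $m\ge3$, then $F(m\mid n)=\{3,4,5,\dots\}$ for every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $V'\subset V$, then $\g(V')$ is an $\fsl_3$-equivariant retract of $\g(V)$, so our sets grow with $m$ and $n$. Assertion (2) is Proposition \ref{prop:two}. Together with Proposition \ref{prop:odd}, which deals with the case $(0\mid1)$, it implies (1). We know that $2\notin F(m\mid n)$, so for (3) it remains to check that $3,\dots,7\in F(3\mid0)$. This is done in Propositions \ref{prop:34} and \ref{prop:567}.
\end{proof}

\subsection{Two generators}

We use the standard facts on Schur functions $s_\lambda$ from \cite[Ch.~I]{Ma}. If $\dim V=d$, then $V^{\otimes N}$ is a sum of permutation modules, and Frobenius reciprocity gives
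\begin{equation}\label{eq:dim}
\dim\,(M_\alpha\otimes M_{\beta^\dagger})\otimes_{\C S_N}V^{\otimes N}=\sum_{\mu^1,\dots,\mu^d}\langle s_\alpha,s_{\mu^1}\cdots s_{\mu^d}\rangle\langle s_{\beta^\dagger},s_{\mu^1}\cdots s_{\mu^d}\rangle.
\end{equation}

\begin{lemma}\label{lm:bound}
If the number \eqref{eq:dim} is nonzero, then $3s\le(d-1)s^2$ in the case \eqref{eq:triv}, and $3s-1\le(d-1)s^2$ in the case \eqref{eq:ad}.
\end{lemma}

\begin{proof}
For a nonzero term, $\alpha$ is dominated by $\sum\mu^l$, and $\beta$ by $\sum(\mu^l)^\dagger$. The first $s$ rows and the first $s$ columns of $\mu^l$ share at most $s^2$ boxes, so
\[
\sum_{i\le s}(\alpha_i+\beta_i)\le N+ds^2.
\]
Since $\sum_{i\le s}(\nu_i+\nu_i^\dagger)=|\nu|+s^2$ and $N=|\nu|+k$, the left hand side is $N+s^2+3s$ in the first case and $N+s^2+3s-1$ in the second.
\end{proof}

\begin{proposition}\label{prop:two}
Assertion (2) of Theorem \ref{th:main} holds.
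\end{proposition}

\begin{proof}
For $\dim V=2$ we have $\g(V)=\fsl_3(T(V))$ by the theorem of Artin, so Theorem \ref{th:homology} applies. Lemma \ref{lm:bound} excludes $s=1$ and $s=2$. By \eqref{eq:triv} and \eqref{eq:ad}, only the listed values of $k$ can occur.

Conversely, fix $s\ge3$. In the adjoint case, also fix $(\delta,\delta')$ among $(0,0)$, $(0,1)$, $(1,1)$; these choices produce all $k\ge8$. There are infinitely many $\nu$ with these data such that $\nu_i^\dagger-\nu_{i+1}^\dagger\ge3$ for all $i<s$. We claim that each of them contributes.

Both $\kappa=\alpha-\nu$ and $\rho=\beta-\nu^\dagger$ are partitions of $k$. As $\alpha=\nu+\kappa$, we have $\langle s_\alpha,s_\nu s_\kappa\rangle=1$. Our condition on $\nu^\dagger$ and the inequality $\delta\le\delta'$ ensure that $\beta/\nu^\dagger$ has no two boxes in one column. Hence $s_{\beta^\dagger/\nu}=e_\rho$, and $\langle s_{\beta^\dagger},s_\nu s_\kappa\rangle$ is the Kostka number $K_{\kappa^\dagger,\rho}$. The partition $\kappa^\dagger$ has three parts, of which the first two are at least $s\ge3$, while all parts of $\rho$ are at most $3$. So $\kappa^\dagger$ dominates $\rho$, and $K_{\kappa^\dagger,\rho}>0$. Thus the term $(\mu^1,\mu^2)=(\nu,\kappa)$ of \eqref{eq:dim} is positive.
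\end{proof}

\begin{remark}
This explains the degree $17$. For $s\ge3$ we have $N=|\nu|+k\ge9+8$, with equality only for the adjoint module and $\nu=(3,3,3)$. In that case $\alpha=\beta=(6,6,5)$, and the nonzero terms of \eqref{eq:dim} are those with $\{\mu^1,\mu^2\}=\{(3,3,3),(3,3,2)\}$, each equal to $1$. So the first counterexample consists of two copies of the adjoint module in $H_8$, in agreement with the residue $2$ computed in \cite[Prop.~3.3]{Do}.
\end{remark}

\subsection{Three generators}

In this subsection, $V$ is even with a basis $x_1,x_2,x_3$, and $A=\Alt(V)$, $T=T(V)$, $\g=\g(V)$. Let $I$ be the kernel of $A\to T$. The basis of Iltyakov \cite{Il} gives its Hilbert series (see \cite[proof of Prop.~3.7]{Do}):
\[
I(q)=\frac{q^3}{(1-q)^6(1-q^2)^3(1-q^3)}=q^3+6q^4+24q^5+75q^6+201q^7+\cdots.
\]
The kernel of $\g\twoheadrightarrow\fsl_3(T)$ is $\mathfrak k=\fsl_3\otimes I\oplus\ker(\calB(A)\to\calB(T))$. It is concentrated in degrees at least $3$.

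Let $\Oc$ be the complex octonion algebra, with the trace $\mathsf t$ and the norm $\mathsf n$. The trace vanishes on commutators and associators, and $a^2=\mathsf t(a)a-\mathsf n(a)$. Each element of $\hat A$ defines a polynomial map $\Oc^3\to\Oc$. We denote by $\mathsf t_i$, $\mathsf n_i$ and $\Delta$ the nonzero polynomials $\mathsf t(x_i)$, $\mathsf n(x_i)$ and $\mathsf n((x_1,x_2,x_3))$ on $\Oc^3$.

\begin{lemma}\label{lm:diagonal}
If $k\ge5$ and $N\le k+2$, then $H_k(\g)_N$ has no trivial or adjoint components.
\end{lemma}

\begin{proof}
Use the Hochschild--Serre spectral sequence, and filter $H_\bullet(\mathfrak k)$ by degree. We see that each constituent of $H_k(\g)_N$ occurs in the degree $N$ part of $H_{k-j}(\fsl_3(T))\otimes\Lambda^j(\mathfrak k)$ for some $j$. This forces $N\ge k+2j$, so $j\le1$. If $j=0$, then $|\nu|\le2$ and $s\le1$, and \eqref{eq:triv}, \eqref{eq:ad} give $k\le4$. If $j=1$, then $\nu=\varnothing$, and \eqref{eq:alphabeta} gives $\sum_p\max(\gamma_p,0)=k-1\ge4$. But $L(\gamma)$ would have to occur in $(\C\oplus\fsl_3)^{\otimes2}$, where this sum is at most $2$.
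\end{proof}

For $L$ trivial or adjoint, we write $E_L(q)=\sum_{k,N}(-1)^k[H_k(\g)_N:L]\,q^N$.

\begin{proposition}\label{prop:34}
We have $3\in F(3\mid0)$ and $4\in F_\triv(3\mid0)$.
\end{proposition}

\begin{proof}
The residue in \cite[Lemma~3.2]{Do} is $E_\ad+3qE_\triv$ times a series with constant term $1$. So the computation in \cite[Prop.~3.7]{Do} says that
\[
E_\ad(q)+3qE_\triv(q)=-15q^7+O(q^8).
\]
Hence there is a trivial or adjoint component in degree $6$ or $7$ for some odd $k$. We have $k\ne1$, and $k\ne5,7$ by Lemma \ref{lm:diagonal}. Thus $k=3$.

In degree $8$, there are no trivial components for $k=2$, and none for $k=6,8$ by Lemma \ref{lm:diagonal}. It is therefore enough to show that the coefficient of $q^8$ in $E_\triv$ is positive.

Let $m_N=\dim\calB(A)_N-\dim\calB(T)_N\ge0$. By Lemma \ref{lm:B},
\[
m_N=3\dim I_{N-1}-\dim\ker(\calC(A)_N\to\calC(T)_N).
\]
In particular, $m_N=0$ for $N\le3$, and $m_4\le3$. Let $w=(x_1,x_2,x_3)$, and let $w_i$ be obtained from $w$ by replacing $x_i$ with $x_i^2$. The twelve elements $w^2(x_ix_j)$ and $w_iw_j$ with $i\le j$ belong to $I_8$. Their octonion traces $-\Delta\mathsf t(x_ix_j)$ and $-2\Delta\mathsf t_i\mathsf t_j$ are linearly independent, so these elements are independent in $\calC(A)$. Hence $m_8\le603-12=591$.

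Denote by $\chi_1,\chi_8,\chi_{10},\chi_{27}$ the analogues of $E_L$ for $\fsl_3(T)$ and the highest weights $(0,0,0)$, $(1,0,-1)$, $(2,-1,-1)$, $(2,0,-2)$; dual modules have equal series. Theorem \ref{th:homology} gives
\begin{gather*}
\chi_1=1+O(q^{10}),\qquad\chi_8=-3q+q^3-6q^5+O(q^6),\\
\chi_{10}=6q^2+O(q^3),\qquad\chi_{27}=O(q^2).
\end{gather*}
Indeed, for $\chi_1$ the case $s=1$ is excluded by Lemma \ref{lm:bound}. For $\chi_8$, the partitions $\nu=\varnothing,(1),(2),(1,1)$ contribute $V$, $\Lambda^3V$, and two copies of $S_{(2,2,1)}(V)$. For $\chi_{10}$, the empty partition contributes $S^2V$.

The equivariant Euler characteristic of $\g$ is the product of those of $\fsl_3(T)$ and $\mathfrak k$. The space $\Lambda^3(\fsl_3\otimes I)$ starts in degree $9$, and
\[
\Lambda^2(\fsl_3\otimes I)=(\mathbf 1\oplus\mathbf 8\oplus\mathbf{27})\otimes\Lambda^2I\ \oplus\ (\mathbf 8\oplus\mathbf{10}\oplus\mathbf{10}^*)\otimes S^2I,
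\]
where modules are named by their dimensions. So $E_\triv=G\cdot\prod_N(1-q^N)^{m_N}$, where modulo $q^9$
\[
G=\chi_1-I(q)\chi_8+(6q^7+39q^8)(\chi_1+\chi_8+\chi_{27})+(q^6+6q^7+45q^8)(\chi_8+2\chi_{10}).
\]
We find that $G=1+3q^4+O(q^5)$, and that the coefficient of $q^8$ in $G$ is $585+21-6=600$. The coefficient of $q^8$ in $E_\triv$ is thus
\[
600-3m_4+\binom{m_4}2-m_8\ge600-6-591=3.\qedhere
\]
\end{proof}

For the remaining values of $k$, we pair explicit cycles with explicit cocycles. The cocycles come from the known construction of cocycles of current algebras out of invariant polynomials, see \cite{Te}. The cycles come from the theorem of Shestakov \cite{She} that the fourth power of any associator lies in the centre of an alternative algebra, that is, commutes and associates with all elements.

Let $Z\subset\hat A$ be the unital subalgebra generated by these fourth powers. Associators in $\Oc$ have trace zero, so the elements of $Z$ define scalar functions on $\Oc^3$. The fourth powers of $(x_1,x_2,x_3)$, and of the associators obtained by replacing one $x_i$ with $x_i^2$ or $x_i^3$, give the functions
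\[
\Delta^2,\qquad\Delta^2\mathsf t_i^4,\qquad\Delta^2(\mathsf t_i^2-\mathsf n_i)^4\qquad(i=1,2,3).
\]
The six functions $\mathsf t_i,\mathsf n_i$ are algebraically independent. Hence among these seven elements we can choose six, $c_1,\dots,c_6$, that define algebraically independent functions.

\begin{proposition}\label{prop:567}
We have $5,6\in F_\triv(3\mid0)$ and $7\in F_\ad(3\mid0)$.
\end{proposition}

\begin{proof}
The quotient $\mathfrak e=\fsl_3\otimes\Oc\oplus\Inner(\Oc)$ of $\ABG(\Oc)$ is the simple Lie algebra of type $E_6$ \cite{Ti}, and $\fsl_3$ acts on it as the subalgebra $\fsl_3\otimes1$. Each $p\in\Oc^3$ gives an equivariant homomorphism $\g\to\mathfrak e$, $X\mapsto X(p)$, which is polynomial in $p$. For $l=5,6$, let $P_l$ be the trace of the $l$-th power in a $27$-dimensional irreducible $\mathfrak e$-module; we use the same letter for its polarization. Let $\omega$ be a primitive cube root of unity, and put
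\[
h=e_{12}\otimes x_1+e_{23}\otimes x_2+e_{31}\otimes(x_2+x_3)+\mathrm{diag}(1,\omega,\omega^2)\otimes x_3\in\g.
\]

Let us check that $P_l(h(p))$ is not identically zero. The subalgebra $M_2(\C)\subset\Oc$ gives the standard subalgebra $\fsl_6\subset\mathfrak e$, the first factor of the symmetric subalgebra $\fsl_6\times\fsl_2$. Up to duality, the $27$-dimensional module restricts to $\fsl_6$ as $\Lambda^2\C^6\oplus(\C^6)^*\oplus(\C^6)^*$. For $H\in\fsl_6$ with $\tr H^2=0$, this yields
\[
P_5(H)=\pm12\tr H^5,\qquad P_6(H)=10(\tr H^3)^2-24\tr H^6.
\]
Take $p=(1,E_{21},E_{12})\in M_2(\C)^3$, where $E_{ij}$ are the matrix units. The matrix $H=h(p)$ satisfies $\det(1-qH)=1-q^3+\omega q^5$. So $\tr H^2=0$, $\tr H^3=\tr H^6=3$ and $\tr H^5=-5\omega$, and both $P_5(H)$ and $P_6(H)$ are nonzero.

Now fix a point $p$ at which $P_5(h(p))$, $P_6(h(p))$, $c_1(p)$ and $dc_1\wedge\dots\wedge dc_6$ are all nonzero. Let $U$ be the cotangent space at $p$. For $X\in\g$, let $dX\in\mathfrak e\otimes U$ be its differential at $p$. Define
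\[
\varphi_l(X_1,\dots,X_l)=P_l(dX_1,\dots,dX_l)\in\Lambda^lU.
\]
This is an alternating $\fsl_3$-invariant cochain. Since $d[X,Y]=[X(p),dY]-[Y(p),dX]$, its coboundary at $(X_0,\dots,X_l)$ is, up to sign,
\[
\sum_i(-1)^i\sum_{j\ne i}P_l(dX_0,\dots,\widehat{dX_i},\dots,[X_i(p),dX_j],\dots,dX_l).
\]
Each inner sum vanishes by the invariance of $P_l$, so $\varphi_l$ is a cocycle.

The four matrices in the definition of $h$ span a subspace of $\fsl_3$ on which the trace form is identically zero. Consequently, $[hf,hf']=0$ for all $f,f'\in Z$: the last term of \eqref{eq:bracket} is absent, and the other terms cancel by skew-symmetry once the central factor $ff'$ is taken out. So any exterior product of elements of $hZ\subset\g$ is a cycle. Put $f_i=c_i-c_i(p)\in Z$. Then $d(hf_i)=h(p)\otimes dc_i$, whence
\[
\varphi_l(hf_1,\dots,hf_l)=P_l(h(p))\,dc_1\wedge\dots\wedge dc_l\ne0.
\]
Thus $\varphi_l$ induces a nonzero invariant map on $H_l(\g)$, and $5,6\in F_\triv(3\mid0)$.

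Finally, let $\theta\colon\g\to\fsl_3$ be the equivariant $1$-cocycle that extracts the coefficient of $x_1$ from the component of degree one. We have $\theta(hf_1^2)=c_1(p)^2e_{12}$ and $d(hf_1^2)=0$. So the value of the cocycle $\theta\cup\varphi_6$ on the cycle $hf_1^2\wedge hf_1\wedge\dots\wedge hf_6$ is
\[
c_1(p)^2e_{12}\otimes\varphi_6(hf_1,\dots,hf_6)\ne0.
\]
We obtain a nonzero equivariant map $H_7(\g)\to\fsl_3\otimes\Lambda^6U$, as required.
\end{proof}

\subsection{One odd generator}

Let now $A$ be the free alternative superalgebra on an odd generator $x$, and let $\g=\ABG(A)$. We write $[\ ,\ ]$ for the supercommutator and $a\circ b=ab+(-1)^{|a||b|}ba$. Put
\[
x^{[1]}=x,\quad x^{[j+1]}=[x^{[j]},x],\quad t=x^{[2]},\quad z^{[j]}=[x^{[j]},t],\quad u^{[j]}=x^{[j]}\circ x^{[3]}.
\]
We use the following facts from the description of the basis, the multiplication table and the centre of $A$ by Shestakov and Zhukavets \cite{SZ}. Below, $i\ge0$ and $\sigma\in\{0,1\}$.
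\begin{enumerate}
\item[(a)] The algebra $\hat A$ has a basis formed by the elements $t^ix^\sigma$, the elements $t^i(x^{[j]}x^\sigma)$ with $j\ge3$, and the elements $t^i(u^{[j]}x^\sigma)$ and $t^i(z^{[j]}x^\sigma)$ with $j\ge4$, $j\equiv0,1\pmod4$. In particular, $a_N:=\dim A_N=2N+O(1)$.
\item[(b)] Let $I$ be the span of the last three families, which is the kernel of the map onto the free associative superalgebra, and let $J$ be the span of the last two. Then $I^2\subset J$.
\item[(c)] For $j\ge4$, the elements $t^iz^{[j]}$ and $t^i(2z^{[j]}x-u^{[j]})$ are central.
\end{enumerate}

\begin{lemma}\label{lm:oddB}
We have $b_N:=\dim\calB(A)_N\ge\frac32N-O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:B}, $b_N=a_{N-1}-\dim\calC(A)_N$, so we must prove that $\dim\calC(A)_N\le N/2+O(1)$. In $\calC(A)$ we have $a[b,x]=\pm[x,a]b$. Hence for $j\ge4$ the following equalities hold in $\calC(A)$:
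\[
t^ix^{[j]}=\pm[x,t^i]x^{[j-1]},\qquad t^i(x^{[j+1]}x)=\pm(xt^i)x^{[j+1]}=\pm[x,xt^i]x^{[j]}.
\]
Since $[x,t^i]\in I$, the first element lies in the image of $I^2$. Since $[x,xt^i]\in t^{i+1}+I$, so does the second. By (a) and (b), the image of $J_N$ has bounded codimension in $\calC(A)_N$.

Let $Y$ be the span of the elements in (c) with $j\equiv0,1\pmod4$. Then $J\subset Y+Yx$, and $\dim Y_N\le N/2+O(1)$. For $y\in Y$ we have $ty=[yx,x]$, so $tY$ vanishes in $\calC(A)$. The components of $Y/tY$ have bounded dimension, so the image of $J_N$ has dimension at most $\dim Y_{N-1}+O(1)$.
\end{proof}

\begin{proposition}\label{prop:odd}
The sets $F_\triv(0\mid1)$ and $F_\ad(0\mid1)$ are infinite.
\end{proposition}

\begin{proof}
Let $L$ be the trivial or the adjoint module, and define $E_L(q)$ as before. We shall show that $E_L(q)$ decays too fast as $q\to1$ to have polynomially bounded coefficients. Computing it from the chain complex, we get $E_L(q)=\int_{SU(3)}\Phi(q,g)\tr_L(g)\,dg$ for $|q|<1$, where
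\[
\Phi(q,g)=\frac{\prod_{N\text{ even}}\det(1-q^N\Ad g)^{a_N}(1-q^N)^{b_N}}{\prod_{N\text{ odd}}\det(1+q^N\Ad g)^{a_N}(1+q^N)^{b_N}}.
\]

Let $q=e^{-\varepsilon}$ with $\varepsilon\to0^+$; all estimates will be uniform in $g$. Every factor is positive, and $\Phi$ is a decreasing function of each $b_N$. Changing the exponents by bounded amounts changes $\log\Phi$ by $O(-\sum_N\log(1-q^N))=O(\varepsilon^{-1})$. So, for an upper bound, we may replace $a_N$ by $2N$ and $b_N$ by $\frac32N$. Put $\psi(g)=2\tr(\Ad g)+\frac32=2|\tr g|^2-\frac12$. Expanding the logarithms, we obtain
\[
\log\Phi\le-\sum_{j\text{ odd}}\frac{\psi(g^j)}j\frac{q^j}{(1-q^j)^2}+\sum_{j\text{ even}}\frac{\psi(g^j)}j\frac{q^j}{(1+q^j)^2}+O(\varepsilon^{-1}).
\]
The second sum is $O(\varepsilon^{-1})$. The fraction $q^j/(1-q^j)^2$ never exceeds $(j\varepsilon)^{-2}$, and it equals $(j\varepsilon)^{-2}+O(1)$ for $j=1,3$. Dropping the terms $|\tr g^j|^2$ with $j\ge5$, we get
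\[
\log\Phi\le\varepsilon^{-2}\Bigl(\frac{\zeta(3)}2-2|\tr g|^2-\frac2{27}|\tr g^3|^2\Bigr)+O(\varepsilon^{-1}).
\]
We claim that $|\tr g|^2+\frac1{27}|\tr g^3|^2\ge\frac13$. Write $v=|\tr g|$; we may assume $v^2<\frac13$. In $SU(3)$ we have $\tr g^3=(\tr g)^3-3v^2+3$. So $|\tr g^3|\ge3-4v^2>0$, and $\frac1{27}|\tr g^3|^2\ge\frac13-v^2$, as claimed. Since $\zeta(3)<\frac43$, there is $c>0$ such that
\begin{equation}\label{eq:decay}
E_L(e^{-\varepsilon})=O(e^{-c/\varepsilon^2})\qquad(\varepsilon\to0^+).
\end{equation}

Suppose that $L$ occurs in only finitely many $H_k(\g)$. For each $k$, the dimension of the space of $k$-chains of degree $N$ is bounded by a polynomial in $N$, because $\dim\g_N=O(N)$. So the coefficients of $E_L$ are polynomially bounded, and for some integer $M$ we have $E_L(e^{-\varepsilon})=O((\operatorname{Re}\varepsilon)^{-M})$ for complex $\varepsilon$ with $0<\operatorname{Re}\varepsilon\le1$. If $\operatorname{Re}w\ge1$, then $|w|^{-2}\le\operatorname{Re}(1/w)\le1$. Hence $f(w)=w^{-2M}E_L(e^{-1/w})$ is holomorphic and bounded, say by $C$, on this half-plane.

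For any $\lambda>0$, the function $e^{\lambda(w-1)}f(w)$ has exponential type. It is bounded by $C$ on the boundary line, and it is bounded on the real ray by \eqref{eq:decay}. The Phragm\'en--Lindel\"of principle, applied to the two quadrants and then to the half-plane, shows that it is bounded by $C$ everywhere. Letting $\lambda\to\infty$ gives $f=0$. This is absurd, since $E_\triv=1+\cdots$ and $E_\ad=-q+\cdots$.
\end{proof}

\begin{remark}
We have not determined the sets $F(m\mid n)$ exactly when $m\le2$ and $n>0$, nor the sets $F_\triv$ and $F_\ad$ separately when $m\ge3$.
\end{remark}

\section{The question on inner derivations}\label{sec:inner}

Conjecture \ref{conj} would imply that the canonical surjection $\calB(\Alt(V))\to\Inner(\Alt(V))$ is bijective \cite{Sh}. Dotsenko \cite[Sec.~4]{Do} proved that it is bijective for $\dim V\le2$, and asked whether this remains true in general. The central elements used above show that his result is optimal.

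\begin{proposition}
If $V$ is a vector space with $\dim V\ge3$, then the map $\calB(\Alt(V))\to\Inner(\Alt(V))$ has an infinite-dimensional kernel.
\end{proposition}

\begin{proof}
The elements $c_1,c_2$ are central in $\Alt(V)$, so $c_1^i\wedge c_2$ lies in the kernel for every $i\ge1$. By the retraction onto three generators, it suffices to prove that these elements are linearly independent when $\dim V=3$. In the spirit of the description of central extensions of current algebras by differential forms \cite{KL}, we send $a\wedge b$ to the polynomial $2$-form $\mathsf t(da\wedge db)$ on $\Oc^3$. This expression is skew-symmetric in $a,b$. As $\mathsf t$ vanishes on commutators and associators, we have
\[
\mathsf t(d(ab)\wedge dc)=\mathsf t(a\,db\wedge dc)-\mathsf t(b\,dc\wedge da),
\]
and the cyclic sum of the right hand side is zero. So our map is well defined on $\calB(\Alt(V))$. It sends $c_1^i\wedge c_2$ to $2ic_1^{i-1}dc_1\wedge dc_2$, and these forms are linearly independent.
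\end{proof}

\end{document}
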